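\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On disjoint matchings in connected cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected cubic graph on $n$ vertices, and for $k=2,3$ let
$\nu_k(G)$ be the largest size of a union of $k$ matchings. We prove that
$\nu_k(G)\geq \frac{k(5n-2)}{12}$, and that $\nu_k(G)\geq \frac{k(4n-1)}{9}$
if $G$ is simple. If $G$ is bridgeless and $n\geq 18$, then
$\nu_3(G)\geq \frac{25}{18}n$. All these bounds are tight. The last one
improves a bound of Steffen and shows that the asymptotic resistance ratio of
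snarks, known to lie between $8$ and $9$, equals $9$.
\end{abstract}

\section{Introduction}

All graphs below are finite and undirected. Parallel edges are allowed, while
loops are not. For a graph $G$ we put $V=V(G)$, $n=|V(G)|$ and $m=|E(G)|$, and
we omit the argument of a parameter when the graph is clear. A graph is
\textit{subcubic} if its degrees are at most three. It is \textit{colorable} if
its edge-set is a union of three matchings.

Let $\nu_k$ be the largest number of edges in a union of $k$ matchings of $G$.
Keeping the $k$ largest of three disjoint matchings, we see that
\begin{equation}\label{average}
\nu_k\geq \frac{k}{3}\nu_3\qquad (k=1,2,3).
\end{equation}
The number $\rho=m-\nu_3$ is called the \textit{resistance} of $G$.

We study how small $\nu_2$ and $\nu_3$ can be in a cubic graph of a given order.
The starting point is the following result.

\begin{theorem}[Mkrtchyan, Petrosyan, Vardanyan \cite{MPV}]\label{old}
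Every cubic graph satisfies $\nu_1\geq\frac25n$, $\nu_2\geq\frac45n$ and
$\nu_3\geq\frac76n$.
\end{theorem}

It was complemented by the inequality $\nu_2+\nu_3\geq 2n$ in \cite{AMPV}.
Kami\'nski and Kowalik \cite{KK} extended its last bound, in the form
$\nu_3\geq\frac79m$, to all connected subcubic graphs but one. For simple cubic
graphs, Albertson and Haas \cite{AH} obtained $\nu_3\geq\frac{13}{15}m$; see
\cite{KK,Rizzi} for subcubic versions. Fouquet and Vanherpe \cite{FV} raised
this fraction to $\frac{15}{17}$ for connected triangle-free subcubic graphs
other than the Petersen graph.

For connected bridgeless cubic graphs, the best earlier bound that we know of is
due to Steffen \cite{Steffen04}: if $n\geq16$, then $\rho\leq n/8$, that is,
$\nu_3\geq\frac{11}{12}m$. Steffen also constructed such graphs with
$\rho\geq n/9$, and asked for which $a$ the inequality $n\geq a\rho$ has only
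finitely many exceptions. In the notation of \cite[Section 2]{LMMS}, the limit
inferior $A_\rho$ of $n/\rho$ over the uncolorable graphs of this class (snarks)
satisfies $8\leq A_\rho\leq 9$.

We close this gap by proving $\rho\leq n/9$ for $n\geq18$. More generally,
Theorem~\ref{main1} shows that a large connected cubic graph can violate this
inequality only because of bridges that cut off at most seven vertices, and it
gives the exact price of each such bridge. Theorem~\ref{main2} then strengthens
Theorem~\ref{old}. As a result, the fraction of edges that three matchings are
guaranteed to cover in a large connected cubic graph is determined in all three
classes:
\begin{center}
\begin{tabular}{l|ccc}
 & all & simple & bridgeless\\ \hline
earlier bound & $7/9$ & $13/15$ & $11/12$\\
exact limit as $n\to\infty$ & $5/6$ & $8/9$ & $25/27$
\end{tabular}
\end{center}
The case $k=1$ of Theorem~\ref{main2} is not new. It is due to Nishizeki
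\cite{Nishizeki} and, for simple graphs, to Biedl et al.\ \cite{Biedl}.

\section{Some auxiliary results}

This section fixes our language and collects known facts.

Let $G$ be a subcubic graph. We attach $3-\deg(v)$ \textit{semi-edges}, that is,
edges with only one end, to each vertex $v$. They are not counted in $m$ or in
$\nu_k$. The edges of $E(G)$ are called \textit{ordinary} when the distinction
matters. The \textit{boundary} of $X\subseteq V$ consists of the edges and
semi-edges with exactly one end in $X$. Its size is
\[
\partial(X)=3|X|-2|E(G[X])|,
\]
which has the parity of $|X|$. We write $d=d(G)=\partial(V)$ for the number of
semi-edges.

A \textit{coloring} is an arbitrary assignment of the colors $1,2,3$ to the
edges and semi-edges. The letters $\alpha,\beta,\gamma$ always denote these
colors in some order. The \textit{excess} of a vertex is three minus the number
of colors seen at it. A vertex is \textit{good} if its excess is zero, and
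\textit{bad} otherwise. To \textit{swap} a two-colored path is to interchange
its two colors.

The next fact is known (see \cite{FMS,Steffen98}); we include its short proof.

\begin{proposition}\label{bad}
Every coloring of a subcubic graph has at least $\rho$ bad vertices. There is a
coloring with exactly $\rho$ bad vertices, each of excess one.
\end{proposition}

\begin{proof}
Deleting the bad vertices leaves a colorable graph. So the first statement
follows once we show that $\rho(G)\leq\rho(G-v)+1$ for every vertex $v$.
Properly color a largest colorable subgraph of $G-v$. Add the ordinary edges at
$v$ as pendant edges with distinct new ends, and extend the proper coloring to
them. If there are three of them and all have color $\alpha$, then one of the
maximal $\alpha\beta$-paths starting at a new end does not finish at another new
end, and we swap it. Now, after discarding at most one pendant edge, we can
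identify the new ends with $v$.

For the second statement, properly color a subgraph with $\nu_3$ edges. Color
the remaining edges, and then the semi-edges, one at a time, always using a
color that is still absent at some end. The total excess is at most $\rho$, and
the first statement finishes the proof.
\end{proof}

A coloring as in the second statement is called \textit{optimal}. If a color is
repeated at $v$, we may give one of the edges carrying it a color absent at $v$.
This lowers the excess of $v$ by one and does not raise the total excess. We
call it a \textit{push} from $v$ along that edge.

The \textit{pieces} of $G$ are the components of the graph obtained by deleting
all bridges. They are connected bridgeless induced subgraphs, possibly single
vertices. Since the colors on one side of a bridge can be permuted freely, we
have the following.

\begin{proposition}\label{pieces}
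The resistance of a subcubic graph is the sum of the resistances of its pieces.
\end{proposition}

Counting the vertices of $X$ covered by a color gives the usual parity lemma.

\begin{proposition}\label{parity}
If all vertices of $X$ are good, then the number of boundary edges of $X$ of
each color has the parity of $|X|$.
\end{proposition}

If $u$ lies on a cycle $C$, the edge or semi-edge at $u$ that is not on $C$ is
the \textit{leg} of $u$. A leg may be a chord of $C$.

\begin{proposition}\label{cyclecolor}
Suppose that the legs of two consecutive vertices $u,u'$ of an odd cycle $C$
have colors $\beta$ and $\gamma$, and all other legs have color $\alpha$. Then
the edges of $C$ can be colored so that all its vertices are good.
\end{proposition}

\begin{proof}
Give $uu'$ the color $\alpha$. Color the remaining path, which has even length,
with $\gamma,\beta,\dots,\gamma,\beta$, starting at $u$.
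\end{proof}

The only result that we use without proof is the classification of the smallest
snarks. See \cite{BGHM} for the enumeration, and \cite{FMS} for its history.

\begin{theorem}\label{snarks}
Among the cyclically $4$-edge-connected cubic graphs of girth at least four with
at most $16$ vertices, only the Petersen graph is not colorable.
\end{theorem}

We denote the Petersen graph with one vertex deleted by $P^*$. It is a $9$-cycle
with three chords, and by Proposition~\ref{parity} it is not colorable.

\section{The system of odd cycles}

Here we attach $\rho$ disjoint odd cycles to an optimal coloring, and examine
where their legs can lead. These cycles go back to Fouquet \cite{Fouquet}; see
also \cite{FV,Steffen98,Steffen04}. Lemma~\ref{system} and
Lemma~\ref{neighbors}(b) can be found in \cite{FV} in a different language.

\begin{lemma}\label{system}
Let $v$ be a bad vertex of an optimal coloring, with colors
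$\alpha,\beta,\beta$ at it. Then $v$ lies on an odd cycle $C_v$ colored with
$\beta$ and $\gamma$, whose other vertices are good and whose legs all have
color $\alpha$. The cycles of different bad vertices are vertex-disjoint.
\end{lemma}

\begin{proof}
Leave $v$ along a $\beta$-edge, and follow the colors $\beta,\gamma$ alternately
until a bad vertex or a semi-edge is reached. If this walk does not finish at
$v$, swapping it makes $v$ good and spoils no good vertex, contrary to
Proposition~\ref{bad}. Hence it returns along the other $\beta$-edge, and forms
the required cycle.

For any $u\in V(C_v)$, we may recolor $C_v$ so that both its edges at $u$ have a
prescribed color from $\{\beta,\gamma\}$, and these two colors alternate
elsewhere. The coloring stays optimal, and $u$ becomes the bad vertex of the
cycle. We call this \textit{rooting} the cycle at $u$ with the prescribed color.

Suppose that $C_w$ meets $C_v$, where $w\neq v$. Being bad, $w$ is not on $C_v$.
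Walk from $w$ along $C_w$ to the first vertex $z$ of $C_v$, and root $C_v$ at
$z$. The alternating walk from $w$ now stops at $z\neq w$, which contradicts the
first paragraph.
\end{proof}

These $\rho$ cycles form the \textit{system} of the coloring. The color of the
legs of such a cycle is its \textit{type}. A vertex on no cycle of the system is
\textit{outer}. Outer vertices are good, so the legs that meet at an outer
vertex belong to cycles of different types.

Let $u$ lie on a cycle $C$ of the system of type $\alpha$, and suppose that its
leg is not a chord. We say that $u$ is
\begin{itemize}
\item \textit{direct}, if its leg is a semi-edge or ends on another cycle of the
system;
\item \textit{private}, if its leg ends at an outer vertex adjacent to no other
cycle of the system;
\item \textit{$\beta$-shared}, if its leg ends at an outer vertex adjacent to a
cycle of the system of type $\beta$.
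\end{itemize}
Thus $u$ is direct, private, or shared for at least one of $\beta,\gamma$.

For any $u\in V(C)$, let $W_\beta(u)$ be the $\alpha\beta$-path that begins with
the leg of $u$, runs through outer vertices, and stops with a semi-edge or on
reaching a cycle of the system. In the latter case it arrives along a leg, so
that cycle has type $\alpha$ or $\beta$. We call $u$ \textit{$\beta$-open} if
$W_\beta(u)$ does not end on $C$. A $\beta$-shared vertex is $\beta$-open, and a
direct vertex is both $\beta$-open and $\gamma$-open.

\begin{lemma}\label{neighbors}
Let $C$ be a cycle of the system of type $\alpha$, and let $u,u'$ be consecutive
on $C$.
\begin{description}
\item[(a)] $C$ has a $\gamma$-open vertex.
\item[(b)] If $u$ and $u'$ are direct, then their legs end on the same cycle of
the system.
\item[(c)] If $u$ is $\beta$-shared, then $u'$ is not $\gamma$-open. In
particular, $u'$ is not direct.
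\end{description}
\end{lemma}

\begin{proof}
The paths $W_\gamma$ pair up the vertices of $C$ that are not $\gamma$-open. As
$C$ is odd, (a) follows.

Suppose that (b) or (c) fails. Then neither $W_\beta(u)$ nor $W_\gamma(u')$ ends
on $C$. We claim that these paths are disjoint and do not end on a common cycle.
In (b) this is clear. In (c) the first path has a single inner vertex $y$, and
it ends on a cycle of type $\beta$, where the second path cannot end. If the
second path contained $y$, it would contain the $\alpha$-edge $yu$ and would end
on $C$. This proves the claim.

For each of the two paths that ends on a cycle, root that cycle at the end of
the path. Swap both paths, and recolor $C$ by Proposition~\ref{cyclecolor}. Now
$C$ has no bad vertex, every other cycle of the system has at most one, and the
outer vertices are good. This contradicts Proposition~\ref{bad}.
\end{proof}

\begin{lemma}\label{seven}
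Let $C$ be a chordless $7$-cycle of the system with fewer than two private
vertices. Then there are $k\in\{6,7\}$ and another cycle $D$ of the system such
that exactly $k$ legs of $C$ end on $D$, and $C$ has $7-k$ private vertices.
\end{lemma}

In this situation we say that $C$ is \textit{attached} to $D$.

\begin{proof}
Suppose that $C$ has no direct vertex. Then it has six consecutive shared
vertices; say one of them is $\beta$-shared. By Lemma~\ref{neighbors}(c) all six
are $\beta$-shared. Every vertex of $C$ is next to one of them, so no vertex is
$\gamma$-open. This contradicts Lemma~\ref{neighbors}(a).

So $C$ has a direct vertex. By Lemma~\ref{neighbors}(c), a non-direct vertex
next to a direct one is private. If $C$ had two or more non-direct vertices, at
least two of them would be next to direct ones. Hence at least six vertices are
direct, and a remaining vertex is private. Now apply Lemma~\ref{neighbors}(b).
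\end{proof}

\section{The system in reduced graphs}

In this section we show that, when a few configurations are absent, a well
chosen system has nine vertices for each of its cycles.

A set $X\subseteq V$, possibly $V$ itself, is \textit{small} if
$2\leq|X|\leq16$ and $\partial(X)\leq3$. Let $u$ lie on a cycle $C$, and let
$u^-,u^+$ be its neighbors on $C$. If their legs are ordinary edges $u^-y^-$ and
$u^+y^+$, and $y^-y^+$ is an edge, then we call $y^-y^+$ the \textit{cap} of $u$
with respect to $C$. A subcubic graph is \textit{reduced} if
\begin{description}
\item[(R1)] it has no small set;
\item[(R2)] it has no cycle of length less than five;
\item[(R3)] on each of its $5$-cycles at most one vertex has a cap.
\end{description}

Throughout the section $G$ is reduced, and $\varphi$ is an optimal coloring
whose system has as few $5$-cycles as possible. (A different extremal choice of
the system is used in \cite{FV}.) By (R2), the ends of a chord are at distance at
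least four along the cycle. So $5$-cycles and $7$-cycles are chordless.

Let $D=v_0v_1\dots v_{l-1}$ be a cycle of the system. We call $v_0$
\textit{locked} if it is direct and has a cap of the form $v_{2i}v_{2i+1}$,
where $1\leq i\leq (l-3)/2$. The legs of $v_1$ and $v_{l-1}$ are then two
different chords. As $l$ is odd, the definition does not depend on the direction
of $D$.

\begin{lemma}\label{five}
Let $C$ be a $5$-cycle of the system, and let $u\in V(C)$ have no cap. Then the
leg of $u$ is an ordinary edge. Its other end is either an outer vertex adjacent
to no other $5$-cycle of the system, or a locked vertex of another cycle of the
system.
\end{lemma}

\begin{proof}
Let $C$ have type $\alpha$, and suppose that $u$ is $\beta$-open. We derive a
coloring $\varphi_\beta$ from $\varphi$ as follows. Root $C$ at $u$ with color
$\gamma$. If $W_\beta(u)$ ends at a vertex $v$ of a cycle $D$ of the system,
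root $D$ at $v$ with color $\gamma$; this is possible since $D$ has type
$\alpha$ or $\beta$. Finally, swap $W_\beta(u)$.

The coloring $\varphi_\beta$ is optimal. No color has changed at the vertices of
the other cycles of the system, so these cycles belong to the new system too.
The cycle $C$ is replaced by an $\alpha\gamma$-cycle $C'$, which contains the
path $u^-uu^+$ and the legs of $u^-$ and $u^+$. As $u$ has no cap, $C'$ is not a
$5$-cycle. By the choice of $\varphi$, the cycle $D$ exists, is not a $5$-cycle,
and is replaced by a $5$-cycle $D'$. The cycle $D'$ contains the path $v^-vv^+$
of $D$ and the legs of $v^-$ and $v^+$, and its fifth edge has color $\gamma$.
We have shown:
\begin{quote}
$(*)$ If $u$ is $\beta$-open, then $W_\beta(u)$ ends at a vertex $v$ of a cycle
$D$ of length greater than five. Moreover, $v$ has a cap with respect to $D$,
and this cap has color $\gamma$ in $\varphi_\beta$.
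\end{quote}
The same holds with $\beta$ and $\gamma$ interchanged.

By $(*)$, the leg of $u$ is not a semi-edge. If it ends at an outer vertex, then,
again by $(*)$, that vertex is adjacent to no other $5$-cycle of the system.

It remains to consider a leg $uv$ with $v$ on another cycle $D$ of the system.
Now both $\varphi_\beta$ and $\varphi_\gamma$ are defined, and they agree outside
$E(C)\cup E(D)\cup\{uv\}$. The cap $f$ of $v$ has color $\gamma$ in the first
coloring and $\beta$ in the second. It is not $uv$, which has color $\beta$ in
the first. So $f$ lies on $C$ or on $D$.

Case 1: $f$ lies on $C$.

Write $C=x_0x_1\dots x_4$ with $x_0=u$. The legs of $v^-$ and $v^+$ end on $C$,
and by (R2) they end at $x_2$ and $x_3$. Then the edges $vv^-$ and $vv^+$ are
caps of $x_1$ and $x_4$, in some order. This contradicts (R3).

Case 2: $f$ lies on $D$.

Write $D=v_0v_1\dots v_{l-1}$ with $v_0=v$. The edges of $D$ that have color
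$\gamma$ in $\varphi_\beta$ and avoid $v$ are the edges $v_{2i}v_{2i+1}$,
$1\leq i\leq(l-3)/2$. Hence $v$ is locked.
\end{proof}

\begin{lemma}\label{locked}
A cycle $D$ of the system of length $l$ has at most $\max\{0,l-9\}$ locked
vertices.
\end{lemma}

\begin{proof}
Let $D=v_0v_1\dots v_{l-1}$ with $v_0$ locked. Then $D$ has chords, so $l\geq9$.

The leg of $v_1$ is a chord $v_1v_j$, so $v_1$ is not locked. Suppose that $v_2$
is locked. The caps of $v_0$ and $v_2$ both contain $v_j$, and both belong to
the matching $\{v_2v_3,v_4v_5,\dots,v_{l-1}v_0\}$. So they coincide. The other
end of this cap is then joined by chords to both $v_{l-1}$ and $v_3$, which is
impossible. Thus locked vertices are at distance at least three along $D$. For
$l\geq13$ we are done, since $\lfloor l/3\rfloor\leq l-9$.

Case 1: $l=9$.

The chord from $v_1$ ends at $v_5$ or $v_6$, and the chord from $v_8$ ends at
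$v_3$ or $v_4$. These ends are consecutive, so the chords are $v_1v_5$ and
$v_8v_4$. With respect to the $5$-cycle $v_0v_1v_5v_4v_8$, the vertex $v_5$ has
the cap $v_2v_3$, and $v_4$ has the cap $v_6v_7$. This contradicts (R3).

Case 2: $l=11$.

The chord from $v_1$ ends in $\{v_5,\dots,v_8\}$, and the chord from $v_{10}$
ends in $\{v_3,\dots,v_6\}$. So the cap of $v_0$ is $v_4v_5$ or $v_6v_7$.
Reversing $D$ if necessary, we may assume that the chords are $v_1v_5$ and
$v_{10}v_4$.

Suppose that there are two more locked vertices. They must be $v_3$ and a vertex
of $S=\{v_6,v_7,v_8\}$. The cap of $v_3$ contains $v_{10}$, hence it is
$v_9v_{10}$, and $v_2v_9$ is a chord. The locked vertex of $S$ has a neighbor in
$S$, whose leg is a chord. The legs of all vertices of $D$ outside $S$ are
already accounted for, so this chord has both ends in $S$. This contradicts
(R2).
\end{proof}

\begin{lemma}\label{count}
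Every reduced graph satisfies $n\geq9\rho$.
\end{lemma}

\begin{proof}
At the start, every cycle of the system owns its vertices. Then the cycles take
the far ends of some of their legs, according to three rules.
\begin{enumerate}
\item[(1)] A $5$-cycle chooses four of its vertices that have no cap, and takes
the ends of their legs. This is possible by (R3) and Lemma~\ref{five}.
\item[(2)] A longer cycle takes the ends of the legs of its private vertices.
\item[(3)] A $7$-cycle attached to a cycle $D$ by $k$ legs takes $k-5$ of their
ends on $D$.
\end{enumerate}

No outer vertex is taken twice, by Lemma~\ref{five} and the definition of a
private vertex. A vertex of a cycle of the system can be taken only through its
own leg, so it is not taken twice either. If it is taken by rule (1), then it is
locked. It suffices to show that every cycle $D$ of the system ends up with at
least nine vertices. Let $l$ be its length.

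Case 1: $l\leq7$.

The cycle $D$ has no locked vertex. No $7$-cycle is attached to it: otherwise
$l=7$, and the two cycles span a set of $14$ vertices with $\partial\leq2$,
contrary to (R1). So $D$ loses nothing. It gains four vertices if $l=5$, and, by
Lemma~\ref{seven}, at least two if $l=7$.

Case 2: $l\geq9$, and no $7$-cycle is attached to $D$.

By Lemma~\ref{locked}, $D$ keeps at least nine of its vertices.

Case 3: $l\geq9$, and a $7$-cycle $C$ is attached to $D$ by $k$ legs.

Each attached cycle leaves five ends of its legs to $D$, and no other cycle can
take them. If there are two attached cycles, $D$ keeps ten vertices. If $D$ has a
locked vertex, it keeps these five vertices and the four ends of two chords.
Otherwise $D$ loses exactly $k-5\leq2$ vertices, and we may assume that $l=9$.

Let $D$ have $c$ chords. The set $V(C)\cup V(D)$ has $16$ vertices and a
boundary of size $16-2k-2c$. By (R1), $k=6$ and $c=0$. Choose consecutive
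vertices $u,u'$ of $D$ such that the leg of $u'$ ends on $C$ and the leg of $u$
does not. By Lemma~\ref{neighbors}(b) and (c), $u$ is private. So $D$ loses one
vertex and gains at least one.
\end{proof}

\section{The lemma}

We now remove the assumptions (R1)--(R3) by showing that a smallest
counterexample satisfies them. Working with subcubic graphs lets us discard a
copy of $P^*$ at the price of one bad vertex. The other reductions cost nothing.
Those for colorable sets with at most four boundary edges are classical, the
case of four edges being due to Goldberg \cite{Goldberg}. The two configurations
in Claim~\ref{caps} are the Petersen fragments $P_4^v$ and $P_5^{ev}$ of
\cite{LMMS}.

\begin{lemma}\label{thelemma}
Every connected bridgeless subcubic graph satisfies
\[
\rho\leq\max\left\{2-d,\ \frac n9\right\}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Then $G$ is not colorable,
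and
\begin{equation}\label{twoedges}
\text{at least two ordinary edges leave every non-empty proper subset of }V.
\end{equation}
Call a connected bridgeless subcubic graph $K$ with fewer than $n$ vertices
\textit{exceptional} if $\rho(K)>|V(K)|/9$. By minimality, such a graph has
$\rho(K)\leq2-d(K)$. Hence either $d(K)=1$ and $|V(K)|\leq7$, or $d(K)=0$ and
$|V(K)|\leq16$. By Proposition~\ref{pieces}, a subcubic graph $G'$ with fewer
than $n$ vertices and no exceptional piece has $\rho(G')\leq|V(G')|/9$. Below,
$\partial$ always refers to $G$.

\begin{claim}\label{nosmall}
$G$ has no small set.
\end{claim}

\begin{proof}
Let $X$ be a small set of minimum size.

Suppose that $|X|=2$. As $G$ is not colorable, $X\neq V$. So $X$ spans a double
edge, and its two boundary edges have ends $a,b$ outside $X$. If $a=b$, then
$V=X\cup\{a\}$ by (\ref{twoedges}), and $\rho=1=2-d$. Otherwise $G'=G-X+ab$ is
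connected and bridgeless, $d(G')=d$, and $\rho\leq\rho(G')$. Both cases
contradict the choice of $G$.

So $|X|\geq3$, and $G$ is simple. Deleting from $X$ a vertex incident with $j$
boundary edges changes $\partial(X)$ by $3-2j$. The minimality of $X$ therefore
gives $\partial(X)=3$, and shows that the three boundary edges have distinct
ends in $X$. In particular, $|X|\leq15$. Join these ends to a new vertex, turning
$G[X]$ into a simple cubic graph $Q$.

Suppose that $Q$ is colorable. Then $X\neq V$, and contracting $X$ to a vertex
$x$ gives a smaller connected bridgeless graph $G'$ with $d(G')=d$. After at most
one push, an optimal coloring of $G'$ has $x$ good, and then it extends to $X$
with no further bad vertex. So $\rho\leq\rho(G')$, a contradiction.

Thus $Q$ is not colorable. An edge-cut of $Q$ of size at most three has a side
contained in $X$, and by minimality this side is a single vertex or $X$. So $Q$
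is cyclically $4$-edge-connected and, being different from $K_4$, has no
triangle. By Theorem~\ref{snarks}, $G[X]=P^*$.

Any coloring of the boundary of $X$ in which two edges have the same color
$\alpha$ extends to $X$ with one bad vertex. Indeed, give the chords of the
$9$-cycle the color $\alpha$, and alternate $\beta,\gamma$ along the cycle,
starting and finishing at the end of the third boundary edge. In particular,
$X\neq V$, since otherwise $\rho=1=n/9$.

Case 1: One boundary edge of $X$ is a semi-edge.

Put $G'=G-X$. The semi-edge can be colored freely, so $\rho\leq\rho(G')+1$. By
(\ref{twoedges}), $G'$ has no exceptional piece.

Case 2: All three boundary edges are ordinary.

If they have a common end outside $X$, then $G$ is the Petersen graph, for which
$\rho=2=2-d$. So two of them have distinct ends $a,b$ outside $X$. Put
$G'=G-X+ab$. Again $\rho\leq\rho(G')+1$.

Suppose that $G'$ has an exceptional piece $K$, and let $Y=V(K)$. By
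(\ref{twoedges}), $K$ contains the new edge, so $\partial(Y)=d(K)+2$. If
$d(K)=1$, then $Y$ is a small set with at most seven vertices, contrary to the
choice of $X$. If $d(K)=0$, then the third boundary edge of $X$ is the only edge
leaving $X\cup Y$, contrary to (\ref{twoedges}).

In both cases $\rho\leq\frac{n-9}{9}+1=\frac n9$, a contradiction.
\end{proof}

Let $X$ be a set with $4\leq|X|\leq9$ and $\partial(X)\in\{4,5\}$. We consider
the following \textit{substitutes} for $G[X]$.
\begin{description}
\item[(A)] If $\partial(X)=4$: split the boundary edges into two pairs, and fuse
each pair into one edge. An ordinary edge and a semi-edge fuse into a semi-edge,
and a pair of semi-edges disappears.
\item[(B)] If $\partial(X)=4$: two adjacent new vertices, each receiving two
boundary edges.
\item[(C)] If $\partial(X)=5$: a path of three new vertices, receiving two, one
and two boundary edges, respectively.
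\end{description}
No loop arises in (A), because a vertex incident with two of the four boundary
edges from outside would form a small set with $X$. A coloring of the boundary
is \textit{admissible} for (A) if it is constant on both pairs. It is admissible
for (B) or (C) if it extends to the path so that the new vertices are good. A
substitute is \textit{valid} if every admissible coloring extends to $G[X]$ so
that all vertices of $X$ are good.

\begin{claim}\label{nosub}
No such set $X$ has a valid substitute.
\end{claim}

\begin{proof}
Let $G'$ be the smaller graph produced by a valid substitute, and take an optimal
coloring of $G'$. In (C), make the middle vertex good by a push, if necessary.
Then, in (B) and (C), make the two ends of the path good by pushes along boundary
edges. The total excess is still at most $\rho(G')$. In all three cases we obtain
an admissible coloring of the boundary, and so $\rho\leq\rho(G')$.

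It follows that $G'$ has an exceptional piece $K$. Put $Y=V(K)\cap V$. By
(\ref{twoedges}), $K$ contains a new ordinary edge in (A), and a new vertex in
(B) and (C).

Case 1: $K$ contains two new ordinary edges in (A), or all new vertices in (B)
and (C).

Then $\partial(X\cup Y)=d(K)\leq1$, so $X\cup Y=V$. Hence $K=G'$, $d(K)=d$ and
$\rho\leq\rho(K)\leq2-d$, a contradiction.

Case 2: The substitute is (A), and $K$ contains exactly one new ordinary edge.

Then $\partial(Y)=d(K)+2\leq3$, and $Y$ is small.

Case 3: The substitute is (B) or (C), and $K$ misses a new vertex.

Then an edge of the new path leaves $K$, and it is the whole boundary of $K$. So
the boundary of $Y$ consists of the two or three boundary edges of $X$ received
by the new vertices in $K$. As $1\leq|Y|\leq6$ and $Y$ is not small, $Y$ is a
single vertex with three edges to $X$. But then $X\cup Y$ is small.
\end{proof}

\begin{claim}\label{four}
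If $4\leq|X|\leq9$ and $\partial(X)=4$, then $G[X]$ is not colorable.
\end{claim}

\begin{proof}
Suppose otherwise. Let $e_1,\dots,e_4$ be the boundary edges, and consider the
colorings of $G[X]$ and its boundary in which all vertices of $X$ are good. By
Proposition~\ref{parity}, up to renaming the colors, there are four possible
patterns on the boundary. In pattern $1$ all four edges have the same color. In
pattern $j\in\{2,3,4\}$, the edges $e_1,e_j$ have one color and the other two
edges have another.

Take such a coloring, and two colors that include all those used on the boundary.
The path in these colors starting with $e_1$ ends with another boundary edge, and
swapping it changes the pattern. So at least two patterns occur. If patterns $1$
and $j$ occur, then (A) is valid with $e_1,e_j$ paired. If patterns $i$ and $j$
occur, where $\{i,j,h\}=\{2,3,4\}$, then (B) is valid with $e_1,e_h$ at the same
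vertex. This contradicts Claim~\ref{nosub}.
\end{proof}

The vertices of a cycle of length two or three, or of a $4$-cycle with a chord,
form a small set. Claim~\ref{four} excludes chordless $4$-cycles. So $G$
satisfies (R1) and (R2).

\begin{claim}\label{caps}
$G$ satisfies (R3).
\end{claim}

\begin{proof}
Suppose that two vertices of a $5$-cycle $C=x_0x_1\dots x_4$ have caps. Let $y_i$
be the other end of the leg of $x_i$, when it exists. By (R2), these vertices are
distinct and lie outside $C$. We write $s=(s_0,\dots,s_4)$ for the colors of the
five legs. Every $s$ listed below extends to $C$ by
Proposition~\ref{cyclecolor}. Up to symmetry, there are two cases.

Case 1: $x_1$ and $x_4$ have caps.

The caps are $y_0y_2$ and $y_0y_3$. Put $X=V(C)\cup\{y_0,y_2,y_3\}$. Since $X$ is
not small, it spans no further edge, and $\partial(X)=4$. Color $y_0y_2$ with $1$
and $y_0y_3$ with $2$, and take $s=(3,3,2,1,3)$. This shows that $G[X]$ is
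colorable, contrary to Claim~\ref{four}.

Case 2: $x_2$ and $x_3$ have caps.

The caps are $y_1y_3$ and $y_2y_4$. Put $X=V(C)\cup\{y_1,\dots,y_4\}$. Again $X$
spans no further edge, and $\partial(X)=5$. Let $e_0$ be the leg of $x_0$, and
let $e_i$ be the boundary edge at $y_i$, $1\leq i\leq4$. Take the substitute (C)
with $e_1,e_4$ at one end, $e_0$ in the middle, and $e_2,e_3$ at the other end.
Up to renaming the colors and the reflection $i\mapsto-i\pmod5$, there are two
admissible colorings. They extend as follows:
\[
\begin{array}{c|c|c|c}
(e_0,e_1,e_2,e_3,e_4)&y_1y_3&y_2y_4&s\\ \hline
(3,2,1,3,3)&1&2&(3,3,3,2,1)\\
(3,2,3,1,3)&3&1&(3,1,2,2,2)
\end{array}
\]
So the substitute is valid, contrary to Claim~\ref{nosub}.
\end{proof}

Thus $G$ is reduced, and Lemma~\ref{count} gives $\rho\leq n/9$. This
contradiction proves Lemma~\ref{thelemma}.
\end{proof}

\section{The main results}

The first result comes from applying Lemma~\ref{thelemma} to the pieces of a
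cubic graph. For $i=3,5,7$, let $t_i$ be the number of pieces that have $i$
vertices and are incident with exactly one bridge.

\begin{theorem}\label{main1}
Let $G$ be a connected cubic graph that has a bridge or at least $18$ vertices.
Then
\[
\nu_3\geq\frac{25}{18}n-\frac{6t_3+4t_5+2t_7}{9}.
\]
In particular, if $G$ is bridgeless and $n\geq18$, then
\[
\rho\leq\frac n9,\qquad \nu_2\geq\frac{25}{27}n,\qquad \nu_3\geq\frac{25}{18}n.
\]
\end{theorem}

\begin{proof}
As $\nu_3=\frac32n-\rho$, we have to show that $9\rho\leq n+6t_3+4t_5+2t_7$. For
bridgeless $G$ this is Lemma~\ref{thelemma}. Otherwise every piece $K$ is
incident with $d(K)\geq1$ bridges. The lemma gives $9\rho(K)\leq|V(K)|$, unless
$d(K)=1$ and $|V(K)|\in\{3,5,7\}$, in which case it gives $9\rho(K)\leq9$. We sum
over the pieces, using Proposition~\ref{pieces}. The bound for $\nu_2$ follows
from (\ref{average}).
\end{proof}

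\begin{remark}\label{tight1}
The bounds for $\rho$ and $\nu_3$ are tight. The examples use the known device of
inserting copies of $P^*$; see \cite{LMMS,Steffen04}. Let $n\geq18$ be even, and
let $t=\lfloor n/9\rfloor$. In a connected bridgeless cubic graph on $n-8t$
vertices, replace $t$ vertices by copies of $P^*$. The result is bridgeless, has
$n$ vertices, and contains $t$ disjoint uncolorable subgraphs. So $\rho\geq t$.

Next, let $t_3+t_5+t_7\geq2$, and take a tree with this many leaves whose other
vertices have degree three. Replace each inner vertex by $P^*$. For $i=3,5,7$,
replace $t_i$ of the leaves by a connected bridgeless cubic graph on $i-1$
vertices with one edge subdivided. By Proposition~\ref{parity}, no piece of the
resulting graph is colorable, so equality holds in Theorem~\ref{main1}.
\end{remark}

\begin{corollary}\label{exact}
For every even $n\geq18$, the largest resistance of a connected bridgeless cubic
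graph on $n$ vertices is $\lfloor n/9\rfloor$. Hence $A_\rho=9$. For every
$r\geq3$, the smallest such graph with resistance $r$ has $2\lceil 9r/2\rceil$
vertices.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{thelemma} for $d=0$ with Remark~\ref{tight1}.
\end{proof}

This answers Steffen's question. For $r=4$ the smallest order is $36$, which
answers the first question of \cite[Problem 1]{GMS}.

The second result bounds $\nu_k$ in terms of $n$ alone, with no exceptional
graphs. The idea is to compare the resistance with the cyclomatic number, which
cannot grow when we pass to a subgraph. We pass to a minimal subgraph with the
same resistance. It has few vertices of degree two, and so
Lemma~\ref{thelemma} turns into the required comparison.

\begin{theorem}\label{main2}
Every connected cubic graph satisfies $\nu_3\geq\frac13(4n-1-t_3)$. Moreover, for
$k=1,2,3$,
\[
\nu_k\geq\frac{k(5n-2)}{12},
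\qquad\text{and}\qquad
\nu_k\geq\frac{k(4n-1)}{9}\quad\text{if the graph is simple.}
\]
\end{theorem}

\begin{proof}
For a connected graph $K$ put $\mu(K)=|E(K)|-|V(K)|+1$. For our graph $G$ we have
$\mu=(n+2)/2$. Let $H$ be a subgraph of $G$ with $\rho(H)=\rho$, with as few
edges as possible, and without isolated vertices. By Proposition~\ref{pieces},
$H$ has no bridge. Let $K$ be a component of $H$, with $n_2$ vertices of degree
two and $n_3$ vertices of degree three. Then $\mu(K)=(n_3+2)/2$.

We first show that $2n_2\leq n_3$, by the argument of Vizing's adjacency lemma.
By the minimality of $H$, every edge $e$ of $K$ is avoided by some largest
colorable subgraph of $K$. In a proper coloring of that subgraph, all three
colors appear on the edges adjacent to $e$. Hence every vertex of degree two has
two distinct neighbors, both of degree three.

Suppose that a vertex $x$ has two neighbors $y,z$ of degree two, and take $e=xy$.
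Let $xz$ have color $\beta$, the third edge at $x$ color $\alpha$, and the other
edge at $y$ color $\gamma$. The maximal $\alpha\gamma$-path from $y$ ends at $x$,
for otherwise we could swap it and color $xy$ with $\gamma$. So, if $\gamma$
appears at $z$, we can swap the maximal $\alpha\gamma$-path from $z$ without
affecting $x$ or $y$. Now $\gamma$ is absent at $z$, and we color $xz$ with
$\gamma$ and $xy$ with $\beta$, a contradiction. Thus $2n_2\leq n_3$, and
$|V(K)|\leq\frac32n_3$.

By Lemma~\ref{thelemma}, one of the following cases occurs.

Case 1: $\rho(K)\leq|V(K)|/9$.

Then $3\rho(K)\leq n_3/2<\mu(K)$.

Case 2: $d(K)=0$ and $1\leq\rho(K)\leq2$.

For a vertex $v$, the graph $K-v$ is not colorable, by Proposition~\ref{parity}.
All its pieces have $d\geq2$, so Lemma~\ref{thelemma} gives $|V(K)|\geq10$. Hence
$3\rho(K)\leq6\leq\mu(K)$.

Case 3: $d(K)=1$, $\rho(K)=1$ and $|V(K)|\in\{3,5,7\}$.

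Here $\mu(K)=(|V(K)|+1)/2$. So $3\rho(K)\leq\mu(K)$ unless $|V(K)|=3$. In that
case $3\rho(K)=\mu(K)+1$, and $K$ is one of the pieces of $G$ counted by $t_3$.

The cyclomatic numbers of disjoint connected subgraphs of $G$ add up to at most
$\mu$. Therefore $3\rho\leq\mu+t_3$, which is the first inequality of the
theorem. For the same reason $2t_3\leq\mu$, so $\rho\leq\mu/2$ and
$\nu_3\geq(5n-2)/4$. If $G$ is simple, then $t_3=0$ and $\nu_3\geq(4n-1)/3$. It
remains to apply (\ref{average}).
\end{proof}

\begin{remark}
Theorem~\ref{main2} implies Theorem~\ref{old}, which it suffices to check for
connected graphs. For $n\geq10$ the new bounds are at least the old ones, and for
$n>10$ they are strictly larger. For $n=6,8$ it is enough to round up, and cubic
graphs with $n\leq4$ are colorable.
\end{remark}

\begin{remark}
Each of the two displayed bounds of Theorem~\ref{main2} is attained by infinitely
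many graphs, for all three values of $k$ at once. As $\nu_k\leq k\nu_1$, the
usual extremal graphs for $k=1$ will do. For odd $s$, take a tree with degrees
one and three whose bipartition classes have sizes $s$ and $2s+1$, with all its
$(3s+3)/2$ leaves in the larger class. Replace every leaf by a triangle with one
edge doubled. Then $n=6s+4$, and deleting the smaller class leaves $2s+1$ odd
components. So $\nu_1\leq(n-s-1)/2=(5n-2)/12$. Using $K_4$ with one edge
subdivided instead, we get a simple graph with $n=9s+7$ and
$\nu_1\leq(n-s-1)/2=(4n-1)/9$.
\end{remark}

Finally, it is proved in \cite{MPV} that $\nu_2\leq(n+2\nu_3)/4$ for cubic
graphs. For bridgeless cubic graphs, Hambardzumyan and Mkrtchyan \cite{HM} proved
the reverse inequality with the factor $\frac{44}{45}$, and conjectured it with
the factor $\frac{52}{53}$. We obtain a factor between the two.

\begin{corollary}
Every connected bridgeless cubic graph with $n\geq18$ satisfies
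\[
\nu_2\geq\frac{50}{51}\cdot\frac{n+2\nu_3}{4}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{main1} and (\ref{average}),
$\frac14(n+2\nu_3)\leq\frac{17}{25}\nu_3\leq\frac{51}{50}\nu_2$.
\end{proof}

Our results do not settle that conjecture, and we do not claim that the bound
$\nu_2\geq\frac{25}{27}n$ for bridgeless graphs is tight.

\end{document}
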